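\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{construction}{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}
\makeatletter\let\c@equation=\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathbf B}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\sgn}{sgn}

\title{The spin of the vacuum sector of a coordinate-free conformal net}
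\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bartels, Douglas and Henriques state that the vacuum sector of a coordinate-free conformal net depends functorially on a conformal circle. We determine exactly when this is so. The obstruction is a complex number of modulus one, the spin of the net. It takes every value, already on nets of index one, so the statement fails in general. For every net, the vacuum sector is a functor of the universal cover of the conformal circle, and it descends to $n$-fold covers if and only if the spin is an $n$th root of unity. This holds without assuming strong additivity, the split property, or inner covariance; we derive the last of these from Haag duality.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A chiral conformal field theory can be described by von Neumann algebras attached to the arcs of the unit circle, all acting on one Hilbert space with a vacuum vector. In \cite{BDH}, Bartels, Douglas and Henriques removed the circle, the Hilbert space and the vector from this description. Their conformal nets are functors from abstract intervals to von Neumann algebras, subject to five axioms, and are designed to be the objects of a 3-category.

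The Hilbert space must then be recovered from the algebras. The axioms provide a vacuum sector on each circle, but the isomorphisms between its various models are determined only up to a phase. The main theorem of \cite{BDH}, Theorem~2.13 there, asserts that a conformal structure on the circle removes this ambiguity: for every irreducible conformal net, the vacuum sector is a functor on conformal circles. It is natural to ask for the optimal form of such a statement.

\begin{question}
What structure on a circle determines its vacuum sector canonically, and what has to be assumed about the net?
\end{question}

\noindent
The answer involves an invariant $\theta(\A)\in\mathrm U(1)$, which we call the \emph{spin} of the net $\A$. It is the scalar by which the rotation through $2\pi$, in the universal cover of the M\"obius group, acts on the vacuum sector.

\begin{theorem*}
Let $\A$ be an irreducible conformal net or, more generally, a continuous net of factors with a vacuum sector on the standard circle (Definition~\ref{def:vac}).
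\begin{enumerate}[\rm(a)]
\item The vacuum sector is a functor on conformal circles equipped with a universal cover, and carries all the structure listed in \cite[Thm.~2.13]{BDH}.
\item It descends to conformal circles equipped with a connected $n$-fold cover if and only if $\theta(\A)^n=1$. In particular, the conclusion of \cite[Thm.~2.13]{BDH} holds if and only if $\theta(\A)=1$.
\end{enumerate}
Moreover, every element of $\mathrm U(1)$ is the spin of an irreducible conformal net of index one, and also of one whose conformal Hamiltonian is positive.
\end{theorem*}

Thus \cite[Thm.~2.13]{BDH} is false as stated, and no finite cover works for all nets. The faulty step is a comparison of two anti-unitary involutions; see Remark~\ref{rem:gap}. Nets with a vacuum vector have spin one. Nothing changes for them, and in particular nothing changes for loop group nets or for the recent work of Henriques--Tener \cite{HT}.

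The hypotheses of our theorem are also weaker than those of \cite{BDH}. The existence of one vacuum sector is evidently necessary, and we assume none of the other four axioms. Locality and inner covariance turn out to follow from Haag duality, while strong additivity and the split property are not needed. For nets with positive energy and a vacuum vector, it was already observed in \cite{HT} that the coordinate-free constructions do not require strong additivity.

We rely on several known ideas. The use of Bargmann's theorem and of the canonical implementation in Section~\ref{sec:cov} follows \cite{BDH}. Moving a localized automorphism by means of Haag duality goes back to Doplicher--Haag--Roberts \cite{DHR}. Our nets of index one are continuous tensor products built from a cocycle, by the method of Araki \cite{Ara} and Vershik--Gelfand--Graev \cite{VGG}; see \cite{Ner} for Fock representations of diffeomorphism groups. The computation of their spin involves the Bott cocycle \cite{Bott} and the entropy cocycle, for which see \cite{Cat}. Our second family comes from the classical background charge deformation of the $\mathrm U(1)$-current, used for nets by Buchholz--Schulz-Mirbach \cite{BSM}.

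\subsection*{Outline}
Section~\ref{sec:nets} introduces nets with a vacuum sector and shows that they are inner covariant. In Section~\ref{sec:cov} we define the spin and prove (a) and (b), in the precise form of Theorem~\ref{thm:main}. The examples are constructed in Section~\ref{sec:ex}. The standard facts (A1)--(A5) that we use are stated in the appendix. References to \cite{BDH} follow the numbering of the arXiv version.

%=====================================================================
\section{Nets with a vacuum sector}\label{sec:nets}

\subsection{Nets and sectors}

Intervals and circles are smooth, compact and oriented. We write $\bar I$ for $I$ with its orientation reversed, and $I'$ for the closure of the complement of an interval in a circle.

A \emph{net} is a functor $\A$ from intervals and embeddings to von Neumann algebras with separable predual. It sends an embedding to an injective normal unital $*$-homomorphism if the orientation is preserved, and to a linear antihomomorphism of the same kind otherwise. As in \cite[\S2]{BDH}, \emph{all our nets are continuous and irreducible}. The first word refers to the $C^\infty$ topology on embeddings and Haagerup's $u$-topology on homomorphisms. It implies that $\A(I)$ is generated by the algebras of the intervals in the interior of $I$ \cite[Lem.~1.4]{BDH}. The second word means that each $\A(I)$ is a factor, so that its non-zero normal representations are faithful.

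A net is a \emph{conformal net} \cite[Def.~1.1]{BDH} if the following hold for all intervals $K,L\subset I$.
\begin{enumerate}[(1)]
\item \emph{Locality.} $\A(K)$ and $\A(L)$ commute when the interiors of $K$ and $L$ are disjoint.
\item \emph{Strong additivity.} They generate $\A(I)$ when $K\cup L=I$.
\item \emph{Split property.} They generate their spatial tensor product when $K\cap L=\emptyset$.
\item \emph{Inner covariance.} A diffeomorphism supported in the interior of $I$ induces an inner automorphism of $\A(I)$.
\item \emph{Vacuum axiom.} If $K\ne I$ contains an endpoint $p$ of $I$, the left action of $\A(K)$ and the right action of $\A(\bar K)\cong\A(K)^{\mathrm{op}}$ on $L^2\A(I)$ extend to an action of $\A(K\cup_p\bar K)$. The double $K\cup_p\bar K$ may carry any compatible smooth structure for which its reflection is smooth.
\end{enumerate}

A \emph{sector} of a net on a circle $S$ is a Hilbert space with normal actions of the algebras $\A(I)$, $I\subset S$, compatible with inclusions. Let $\varphi\colon S_1\to S_2$ be a diffeomorphism, and $u$ an operator from a sector on $S_1$ to a sector on $S_2$. If $\varphi$ preserves orientation, $u$ \emph{implements} $\varphi$ when it is unitary and $uau^*=\A(\varphi)(a)$ for all $I\subset S_1$ and $a\in\A(I)$. If $\varphi$ reverses orientation, we ask instead that $u$ be anti-unitary and $ua^*u^*=\A(\varphi)(a)$.

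Let $S^1=\R/2\pi\mathbb Z$, $I_0=[0,\pi]$ and $j(x)=-x$. Put $H_0=L^2\A(I_0)$, with modular conjugation $J$. The algebra $\A(I_0)$ acts on $H_0$ from the left, and we let $b\in\A(I_0')$ act by right multiplication with $\A(j)(b)$. These two algebras are each other's commutants.

\begin{definition}\label{def:vac}
A \emph{vacuum sector} of a net $\A$ is an extension of these two actions to the structure of an $S^1$-sector on $H_0$, such that $J$ implements $j$.
\end{definition}

\begin{example}\label{ex:vac}
A conformal net has a vacuum sector \cite[\S1.2 and Lem.~2.5]{BDH}, which is unique by strong additivity. A diffeomorphism covariant positive-energy net \cite[Def.~4.5]{BDH} also gives a net with a vacuum sector, namely its defining Hilbert space. This follows from \cite[Props.~4.6 and~4.7]{BDH} and the construction in \cite[\S4.1]{BDH}. The second class includes the Virasoro nets with $c>1$, which are not strongly additive \cite{BSM}.
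\end{example}

For nets that are not strongly additive, we regard the vacuum sector as part of the data.

\subsection{Haag duality implies inner covariance}

A vacuum sector satisfies the hypothesis of the next theorem, with $(a,b,c)=(-\pi,0,\pi)$.

\begin{theorem}\label{thm:inner}
Let $\A$ be a net and $a<b<c$. Suppose that the algebras $\A(K)$, $K\subsetneq[a,c]$, act compatibly on a non-zero separable Hilbert space, on which $\A[a,b]$ and $\A[b,c]$ are each other's commutants. Then $\A$ is local. Moreover, if $K\subset L$ are intervals and $\varphi$ is a diffeomorphism supported in the interior of $K$, there is a unitary $u\in\A(K)$ with $\A(\varphi)=\Ad(u)$ on $\A(L)$.
\end{theorem}

\begin{proof}
By functoriality, the hypothesis holds for every triple $a<b<c$. Denote the corresponding actions by $\rho$. Locality follows from the triple $(a-1,b,c+1)$, since $\rho$ is then faithful on $\A[a,c]$.

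We regard all algebras as subalgebras of the algebra of one large interval, and claim that for $K\subset(a,c)$,
\begin{equation}\label{eq:dual}
\A[a,b]'\cap\A(K)\subset\A[b,c],\qquad \A[b,c]'\cap\A(K)\subset\A[a,b].
\end{equation}
We may assume that $K=[k,l]$ contains $b$. If $x\in\A(K)$ commutes with $\A[a,b]$, the action of $\A[a,l]$ shows that $\rho(x)$ commutes with $\rho(\A[a,b])$. Hence $\rho(x)=\rho(y)$ for some $y\in\A[b,c]$, and $x=y$ because $\rho$ is faithful on $\A[k,c]$. The second inclusion is proved in the same way.

Let $\varphi$ and $\psi$ be supported in $(0,1)$, and write $\alpha_\varphi=\A(\varphi)$. We tensor all algebras with $\B(\ell^2)$, and abbreviate $x\otimes1$ to $x$. Take $\rho$ for the triple $(-3,0,4)$. By (A1), a unitary intertwines the amplifications of the representations $\rho$ and $\rho\circ\alpha_\varphi$ of $\A[-3,3]$. It commutes with $\rho(\A[-3,0])$, and so it is the image of a unitary $v\in\A[0,4]\,\bar\otimes\,\B(\ell^2)$. As $\rho$ is faithful on $\A[-2,4]$,
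\[
vxv^*=\alpha_\varphi(x)\qquad\text{for }x\in\A[-2,3].
\]
The unitary $w=\alpha_\psi(v)v^*$ therefore satisfies $wxw^*=\alpha_{\psi\varphi\psi^{-1}\varphi^{-1}}(x)$ for the same $x$.

We show that the matrix entries of $w$ belong to $\A[-1,1]$. Let $y\in\A[1,5]$. The operator $v^*yv$ has entries in $\A[0,5]$, and commutes with $v^*\A[-1,1]v=\A[-1,1]$. By \eqref{eq:dual} for the triple $(-1,1,6)$, its entries lie in $\A[1,6]$. So $\alpha_\psi$ fixes both $y$ and $v^*yv$, which means that $w$ commutes with $y$. The entries of $w$ thus lie in $\A[1,5]'\cap\A[0,4]$, and this is contained in $\A[-1,1]$ by \eqref{eq:dual} for the triple $(-1,1,5)$.

A non-zero entry $u$ of $w$ satisfies $ux=\alpha_{\psi\varphi\psi^{-1}\varphi^{-1}}(x)u$ for all $x$ in the factor $\A[-2,3]$, which contains $u$. Hence $u$ is a multiple of a unitary. By (A2), every diffeomorphism supported in $(0,1)$ is a product of such commutators, so it acts on $\A[-2,3]$ by conjugation with a unitary in $\A[-1,1]$. For general $K\subset L$ and $\varphi$, embed $L$ in $[-2,3]$ so that $K$ goes onto $[-1,1]$ and the support of $\varphi$ goes into $(0,1)$.
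\end{proof}

\begin{lemma}\label{lem:add}
Under the hypothesis of Theorem~\ref{thm:inner}, for every interval $L\subset\R$ and $\delta>0$, the algebra $\A(L)$ is generated by the algebras of subintervals of length less than $\delta$.
\end{lemma}

\begin{proof}
Call such subintervals short. An interval $K$ in the interior of $L$ is the image of a short interval $K_0$ under a diffeomorphism supported in the interior of $L$. By (A2), this diffeomorphism is a product of ones supported in the interiors of short intervals. So $\A(K)=u\A(K_0)u^*$, where $u$ is a product of unitaries from the algebras of short intervals. The algebras $\A(K)$ generate $\A(L)$.
\end{proof}

Theorem~\ref{thm:inner} also shortens the list of axioms. Let $(5')$ be the vacuum axiom with $\bar K$ replaced by $\bar I$: the actions of $\A(K)$ and $\A(\bar I)$ on $L^2\A(I)$ extend to the algebra of $K\cup_p\bar I\subset I\cup_p\bar I$.

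\begin{corollary}\label{cor:axioms}
A net is a conformal net if and only if it satisfies $(2)$, $(3)$ and $(5')$.
\end{corollary}

\begin{proof}
For a conformal net, $L^2\A(I)$ is a sector on the circle $I\cup_{\partial I}\bar I$ \cite[\S1.2]{BDH}, which gives $(5')$. Conversely, $(5')$ implies $(5)$. Applied to $I$ and to $\bar I$, it provides actions on $L^2\A(I)$ for all proper subintervals of $I\cup_p\bar I$. These are compatible by strong additivity, and Theorem~\ref{thm:inner} yields $(1)$ and $(4)$.
\end{proof}

We do not know whether $(5')$ can be replaced by $(5)$ in this corollary.

%=====================================================================
\section{Covariance and spin}\label{sec:cov}

In this section, $\A$ is a net with a vacuum sector $H_0$.

\subsection{The projective action of diffeomorphisms}

The next proposition extends \cite[Prop.~2.10]{BDH}, where continuity is obtained from the split property.

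\begin{proposition}\label{prop:proj}
Every $\varphi\in\Diff(S^1)$ is implemented on $H_0$ by an operator $u_\varphi$, unique up to a phase. The projective representation $\varphi\mapsto[u_\varphi]$ is continuous.
\end{proposition}

\begin{proof}
The factor $\A(I_0)$ and its commutant $\A(I_0')$ generate $\B(H_0)$, which proves uniqueness.

Let $\varphi$ be supported in the interior of an interval $K$. Choose an interval $L$ containing $K$ in its interior, and $u\in\A(K)$ as in Theorem~\ref{thm:inner}. A sufficiently short interval $K_0$ is either contained in $L$ or disjoint from $K$. In both cases $uau^*=\A(\varphi)(a)$ for $a\in\A(K_0)$, in the second case by locality. By Lemma~\ref{lem:add}, $u$ implements $\varphi$. These diffeomorphisms and $j$ generate $\Diff(S^1)$, which proves existence.

It suffices to prove continuity on $\Diff_+(S^1)$, and by (A3) it is enough that the graph be closed. Suppose that $\varphi_n\to\varphi$ and that, for a suitable choice of phases, $u_{\varphi_n}$ converges strongly to a unitary $u$. For $a\in\A(K)$, continuity of the net gives $\A(\varphi_n)(a)\to\A(\varphi)(a)$ ultraweakly, in the algebra of an interval slightly larger than $\varphi(K)$. Hence $uau^*=\A(\varphi)(a)$, and $[u]=[u_\varphi]$.
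\end{proof}

\subsection{The spin of a net}

The M\"obius group $\mathrm{PSU}(1,1)$ acts on $S^1$ through the coordinate $e^{ix}$. Let $G$ be its universal cover, viewed as a group of diffeomorphisms of $\R$, and let $r_x\in G$ be the translation by $x$. The kernel of $G\to\mathrm{PSU}(1,1)$ is generated by $r_{2\pi}$. The reflection $j$ of $\R$ normalizes $G$, and we put $G_\pm=G\rtimes\langle j\rangle$. Let $D\subset G$ be the stabilizer of the interval $I_0\subset\R$. This group of dilations is isomorphic to $\R$ and commutes with $j$.

\begin{lemma}\label{lem:lift}
There is a unique homomorphism $U\colon G\to\mathrm U(H_0)$ such that $U_g$ implements the image of $g$ in $\Diff(S^1)$. It is continuous, it extends to $G_\pm$ by $U_j=J$, and $U_g=L^2(\A(g|_{I_0}))$ for $g\in D$.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:proj} and (A4) give a continuous $U$. Any other choice, continuous or not, differs from it by a character of the perfect group $G$, and so equals $U$. Applying this to $g\mapsto JU_{jgj}J$ gives $JU_gJ=U_{jgj}$, which is the extension to $G_\pm$.

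Let $g\in D$. Since $g$ commutes with $j$, the unitaries $U_g$ and $L^2(\A(g|_{I_0}))$ induce the same automorphisms of $\A(I_0)$ and of $\A(I_0')$. They therefore differ by a scalar $c_g$, and $g\mapsto c_g$ is a character. Both unitaries commute with the antilinear operator $J$, so $c_g=\pm1$. Every element of $D$ is a square, so $c_g=1$.
\end{proof}

\begin{definition}
The \emph{spin} of $\A$ is the scalar $\theta(\A):=U_{r_{2\pi}}\in\mathrm U(1)$.
\end{definition}

\begin{proposition}\label{prop:spin}
We have $\theta(\A\otimes\mathcal B)=\theta(\A)\theta(\mathcal B)$. If $\A(I_0)$ has a $D$-invariant normal state, then $\theta(\A)=1$. In particular, the positive-energy nets of Example~\ref{ex:vac} have spin one.
\end{proposition}

\begin{proof}
The first claim follows from the uniqueness in Lemma~\ref{lem:lift}. By the same lemma, the vector $\sqrt\omega\in H_0$ of a $D$-invariant state $\omega$ is fixed by $U(D)$. We now use Mautner's argument. If $g$ belongs to one of the two unipotent one-parameter groups normalized by $D$, there are $d_k\in D$ with $d_kgd_k^{-1}\to1$, and so
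\[
\|U_g\sqrt\omega-\sqrt\omega\|=\|U_{d_kgd_k^{-1}}\sqrt\omega-\sqrt\omega\|\to0.
\]
These two groups generate $G$, so $U_{r_{2\pi}}$ fixes $\sqrt\omega$. For the last claim, take the vacuum state.
\end{proof}

\begin{remark}\label{rem:gap}
In \cite[Prop.~2.23]{BDH} it is argued that the spin is always one. Let $f(x)=\pi-x$, $F=L^2(\A(f|_{I_0}))J$ and $R=U_{r_{\pi/2}}$. Both $F$ and $RJR^{-1}$ are involutions implementing $f$, so $RJR^{-1}=\lambda F$ for a phase $\lambda$, and one computes $R^4=\lambda^2$. The proof in \cite{BDH} takes $\lambda$ to be $\pm1$. However, $F$ is antilinear, so $\lambda F$ is an involution for \emph{every} phase $\lambda$. In the argument of Guido--Longo \cite{GL} on which that proof is based, the phases are fixed by a vacuum vector.
\end{remark}

\subsection{Covered circles and their vacuum sectors}

A \emph{conformal circle} is a circle $S$ with a diffeomorphism to $S^1$, given up to M\"obius transformations and $j$. For $1\le n\le\infty$, let $\mathsf{Circ}_n$ be the following groupoid. An object is a conformal circle $S$ with a connected $n$-fold cover $\tilde S\to S$, the cover being universal for $n=\infty$. A morphism is a diffeomorphism of covers lying over a conformal map, of either orientation. The standard object is $\R/2\pi n\mathbb Z\to S^1$, or $\R\to S^1$ for $n=\infty$.

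By an interval $I\subset\tilde S$ we mean one that maps injectively to $S$, and we identify $\A(I)$ with the algebra of its image. Let $j_I$ be the lift, fixing the initial point of $I$, of the conformal reflection of $S$ in the endpoints of $I$.

\begin{theorem}\label{thm:main}
Let $\A$ be a net with a vacuum sector. If $n=\infty$ or $\theta(\A)^n=1$, there is a functor $\tilde S\mapsto H_0(\tilde S)$ from $\mathsf{Circ}_n$ to Hilbert spaces and (anti-)unitary maps, with the following structure.
\begin{enumerate}[\rm(i)]
\item $H_0(\tilde S)$ is a sector on $S$, isomorphic to $H_0$ for the standard object. For each morphism $\varphi$, the operator $H_0(\varphi)$ implements the underlying conformal map.
\item All diffeomorphisms of $S$ are implemented on $H_0(\tilde S)$, by a continuous projective representation of $\Diff(S)$.
\item Each interval $I\subset\tilde S$ determines a unitary $v_I\colon H_0(\tilde S)\to L^2\A(I)$. It turns the action of $a\in\A(I)$ into left multiplication by $a$, and that of $b\in\A(I')$ into right multiplication by $\A(j_I)(b)$. For each morphism $\varphi$,
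\begin{align*}
v_{\varphi(I)}H_0(\varphi)&=L^2(\A(\varphi))\,v_I&&\text{if $\varphi$ preserves orientation,}\\
v_{\varphi j_I(I)}H_0(\varphi)&=L^2(\A(\varphi j_I))\,J\,v_I&&\text{otherwise.}
\end{align*}
\item $v_IH_0(j_I)v_I^*$ is the modular conjugation of $L^2\A(I)$.
\item The positive generator of the deck group acts by the scalar $\theta(\A)$.
\end{enumerate}
If $n<\infty$ and $\theta(\A)^n\ne1$, no functor satisfies {\rm(i)}, even on the orientation-preserving morphisms.
\end{theorem}

For $n=1$ and a conformal net, (i)--(iv) are the assertions of \cite[Thm.~2.13]{BDH}. Since a base point determines a universal cover, the case $n=\infty$ gives every pointed conformal circle a canonical vacuum sector, whatever the spin.

\begin{proof}
The automorphism group of the standard object is $G_\pm/\langle r_{2\pi n}\rangle$, or $G_\pm$ if $n=\infty$. For finite $n$, a functor satisfying (i) gives an action of $G$ on $H_0$ by implementing unitaries, in which $r_{2\pi n}$ acts trivially. This action is $U$ by Lemma~\ref{lem:lift}, so $\theta(\A)^n=1$.

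Conversely, under our hypothesis $U$ is an action of the automorphism group of the standard object. Let $H_0(\tilde S)$ be the set of classes $[g,\xi]$, where $g$ is a morphism from the standard object to $\tilde S$ and $\xi\in H_0$, subject to
\[
[gk,\xi]=[g,U_k\xi].
\]
For orientation-preserving $g$, use the bijection $\xi\mapsto[g,\xi]$ to transport the Hilbert space structure, and let $\A(g)(a)$ act by $[g,\xi]\mapsto[g,a\xi]$. This is independent of $g$ because $U_k$ implements $k$. Define $H_0(\varphi)[g,\xi]=[\varphi g,\xi]$, which is clearly functorial. With respect to orientation-preserving morphisms $g_1$ and $g_2$ onto the source and target, $H_0(\varphi)$ is the operator $U_{g_2^{-1}\varphi g_1}$. This proves (i) and (v), and (ii) is Proposition~\ref{prop:proj}.

Given $I\subset\tilde S$, choose an orientation-preserving $g$ with $g(I_0)=I$, and set
\[
v_I[g,\xi]=L^2(\A(g|_{I_0}))\,\xi .
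\]
Two choices of $g$ differ by an element of $D$, so $v_I$ is well defined by the last assertion of Lemma~\ref{lem:lift}. Since $j_I=gjg^{-1}$, the map $v_I$ intertwines the actions as claimed. We have $H_0(j_I)[g,\xi]=[g,J\xi]$, which gives (iv) by (A1). The first formula in (iii) is the functoriality of $L^2$. The second follows from the first and (iv), on writing $\varphi=(\varphi j_I)j_I$.
\end{proof}

%=====================================================================
\section{Conformal nets of arbitrary spin}\label{sec:ex}

Cut $S^1$ into four consecutive intervals $I_1,\dots,I_4$. The \emph{index} of a conformal net is the minimal index of $\A(I_1)\vee\A(I_3)\subset(\A(I_2)\vee\A(I_4))'$ on $H_0$ \cite[Def.~3.1]{BDH}. Its \emph{conformal Hamiltonian} $L_0$ is defined by $U_{r_x}=e^{ixL_0}$.

\begin{theorem}\label{thm:ex}
For every $h\ge0$ there are irreducible conformal nets $\A_h$ and $\mathcal B_h$ of spin $e^{2\pi ih}$. The net $\A_h$ has index one, and the conformal Hamiltonian of $\mathcal B_h$ has spectrum $\{h,h+1,h+2,\dots\}$.
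\end{theorem}

Index and spin are both multiplicative, so tensoring with $\A_h$ has the following effect.

\begin{corollary}
Every irreducible conformal net can be given any prescribed spin, without changing its index, by tensoring with one of the nets $\A_h$. In particular, every such net satisfies the conclusion of \cite[Thm.~2.13]{BDH} after tensoring with a suitable $\A_h$.
\end{corollary}

\subsection{The Bott cocycle on the M\"obius group}

For $\varphi,\psi\in\Diff_+(S^1)$, put
\[
B(\varphi,\psi)=\int_{S^1}\log\psi'\;d\log(\varphi\psi)' .
\]
An element $g\in G$ has an image $\big(\begin{smallmatrix}a&b\\ \bar b&\bar a\end{smallmatrix}\big)$ in $\mathrm{SU}(1,1)$. Let $\nu(g)$ be the continuous branch of $\arg a$ with $\nu(1)=0$. Thus $\nu(r_x)=x/2$. We need an explicit form of the well-known relation between the Bott and Euler cocycles on $G$.

\begin{lemma}\label{lem:bott}
For $\varphi,\psi\in G$ we have $B(\varphi,\psi)=4\pi\big(\nu(\varphi\psi)-\nu(\varphi)-\nu(\psi)\big)$.
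\end{lemma}

\begin{proof}
With $w=\bar b/\bar a$ we have $g'(x)=|\bar be^{ix}+\bar a|^{-2}$, and therefore
\[
\log g'(x)=\mathrm{const}+\sum_{n\ge1}\frac{(-1)^n}{n}\big(w^ne^{inx}+\bar w^ne^{-inx}\big).
\]
Use the subscripts $1$ and $2$ for $\psi$ and $\varphi\psi$. Integrating term by term,
\[
B(\varphi,\psi)=2\pi i\sum_{n\ge1}\frac{(\bar w_1w_2)^n-(w_1\bar w_2)^n}{n}=4\pi\arg(1-\bar w_1w_2).
\]
The upper left entry of $\varphi=(\varphi\psi)\psi^{-1}$ is $a_2\bar a_1-b_2\bar b_1=a_2\bar a_1(1-w_1\bar w_2)$. Taking continuous arguments on the connected space $G\times G$ gives $\nu(\varphi)=\nu(\varphi\psi)-\nu(\psi)-\arg(1-\bar w_1w_2)$.
\end{proof}

\subsection{Nets of index one}

\subsubsection*{The bundle of connections}
For a compact oriented $1$-manifold $X$, let $C(X)\to X$ be the bundle of affine lines whose sections are the affine connections on $X$. A local coordinate $x$ on $X$ gives coordinates $(x,p)$ on $C(X)$, in which a diffeomorphism or change of coordinate $\varphi$ acts by
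\[
C(\varphi)(x,p)=\Big(\varphi(x),\ \frac{p-\gamma_\varphi(x)}{\varphi'(x)}\Big),\qquad \gamma_\varphi:=\frac{\varphi''}{\varphi'} .
\]
This is functorial because $\gamma_{\varphi\psi}=\gamma_\psi+(\gamma_\varphi\circ\psi)\psi'$, and it preserves the measure $dx\,dp$.

Let $\K(X)$ be the real Hilbert space $L^2(C(X),\R)$. We make it a complex Hilbert space by letting $i$ act as the Hilbert transform along the fibres; in oriented coordinates,
\[
(i\xi)(x,p)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{\xi(x,q)}{q-p}\,dq .
\]
This operator is orthogonal with square $-1$. It commutes with increasing affine maps of the fibre and anticommutes with decreasing ones. For a diffeomorphism $\varphi\colon X\to Y$, put $\varphi_*\xi=\pm\,\xi\circ C(\varphi)^{-1}$, with the plus sign exactly when $\varphi$ preserves orientation. Then $\varphi_*\colon\K(X)\to\K(Y)$ is unitary in the first case and anti-unitary in the second.

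Fix $t=\sqrt{h/2}$. To a smooth section $\gamma$ of $C(X)$ we attach the function given in oriented coordinates by
\[
e_\gamma(x,p)=\tfrac t2\sgn(\gamma(x)-p).
\]
It is not square integrable, but $\|e_\gamma-e_\delta\|^2=t^2\int_X|\gamma-\delta|<\infty$. We have $\varphi_*e_\gamma=e_{\varphi_*\gamma}$ for diffeomorphisms of either orientation.

Let $\F(X)$ be the symmetric Fock space of $\K(X)$, with the operators $W$ and $\Gamma$ of (A5). Suppose that $X$ and $Y$ carry sections $\gamma$ and $\delta$. For any diffeomorphism $\varphi\colon X\to Y$, define
\begin{equation}\label{eq:u}
u_\varphi=W(e_{\varphi_*\gamma}-e_\delta)\,\Gamma(\varphi_*)\colon\F(X)\to\F(Y).
\end{equation}
By (A5), $u_\varphi u_\psi$ equals $u_{\varphi\psi}$ up to a phase. If $X$ is cut into pieces $X_1$ and $X_2$, then $\F(X)=\F(X_1)\otimes\F(X_2)$, and $u_\varphi=u_{\varphi|X_1}\otimes u_{\varphi|X_2}$ with respect to the restricted sections.

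\begin{construction}
Choose a section of $C(I)$ for every interval $I$, and put $\A_h(I)=\B(\F(I))$. View an embedding $\varphi\colon K\to I$ as a diffeomorphism onto its image, which carries the section restricted from $I$. Set
\[
\A_h(\varphi)(a)=u_\varphi a u_\varphi^*\otimes1\qquad\text{or}\qquad \A_h(\varphi)(a)=u_\varphi a^*u_\varphi^*\otimes1,
\]
according as $\varphi$ preserves or reverses orientation. The two properties of \eqref{eq:u} just noted show that $\A_h$ is a functor.
\end{construction}

\begin{proposition}\label{prop:fock}
$\A_h$ is an irreducible conformal net of index one. Its vacuum sector is $\F(S^1)$. There a diffeomorphism $\varphi$ is implemented by the operator \eqref{eq:u}, formed with the section $p=0$ of $C(S^1)$.
\end{proposition}

\begin{proof}
The algebras are type I factors with separable predual. On $\Diff_+(I)$, the map $\varphi\mapsto\varphi_*$ is strongly continuous and $\varphi\mapsto e_{\varphi_*\gamma}-e_\gamma$ is norm continuous. So $u_\varphi$ is strongly continuous, and $\Ad(u_\varphi)$ is continuous in the $u$-topology. The net is then continuous by \cite[Lem.~4.4]{BDH}.

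When an interval is cut into consecutive subintervals, its algebra is the spatial tensor product of theirs. This gives axioms (1), (2) and (3). Axiom (4) holds because $u_\varphi\in\A_h(I)$. The space $L^2\A_h(I)=\F(I)\otimes\overline{\F(I)}$ is a module over $\A_h(I)\,\bar\otimes\,\A_h(\bar I)$, and hence over $\A_h(K)\,\bar\otimes\,\A_h(\bar K)=\A_h(K\cup_p\bar K)$. This is axiom (5).

The formula of the construction, applied to the inclusions $K\subset S^1$, makes $\F(S^1)$ a sector on which $u_\varphi$ implements $\varphi$. Both $\F(S^1)$ and $H_0$ are irreducible modules over the type I factor $\A_h(I_0)\,\bar\otimes\,\A_h(I_0')$. They are thus isomorphic, and by strong additivity they are isomorphic as sectors. Finally, $\F(S^1)=\F(I_1)\otimes\dots\otimes\F(I_4)$ shows that the index is one.
\end{proof}

\subsubsection*{Computation of the spin}

\begin{proposition}\label{prop:compute}
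On $\F(S^1)$ we have $U_{r_x}=e^{ihx}\,\Gamma((r_x)_*)$. In particular, $\theta(\A_h)=e^{2\pi ih}$.
\end{proposition}

\begin{proof}
Let $\eta(s)=s\log|s|$, and let $\chi_r(p)=\frac12(\sgn(r-p)+\sgn p)$ be the signed indicator function of the segment from $0$ to $r$. On a single fibre, $(i\chi_r)(p)=\frac1\pi(\log|p-r|-\log|p|)$, so
\begin{equation}\label{eq:entropy}
\int(i\chi_r)\,\chi_s\,dp=\tfrac1\pi\big(\eta(r)+\eta(s-r)-\eta(s)\big).
\end{equation}
Let $\varphi,\psi\in\Diff_+(S^1)$. By (A5), $u_\varphi u_\psi=e^{im(\varphi,\psi)}u_{\varphi\psi}$ with
\[
m(\varphi,\psi)=-\sigma\big(e_{\varphi_*0}-e_0,\ e_{(\varphi\psi)_*0}-e_{\varphi_*0}\big),\qquad \sigma(\xi,\zeta)=\iint(i\xi)\,\zeta\,dx\,dp .
\]
Apply the unitary $(\varphi\psi)_*^{-1}$ to both arguments. It sends the sections $0$, $\varphi_*0$ and $(\varphi\psi)_*0$ to $\gamma_{\varphi\psi}$, $\gamma_\psi$ and $0$. Using the antisymmetry of $\sigma$ and then \eqref{eq:entropy}, we get
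\begin{align*}
m(\varphi,\psi)&=\sigma\big(e_{\gamma_\psi}-e_0,\ e_{\gamma_{\varphi\psi}}-e_0\big)\\
&=\frac{t^2}{\pi}\int_{S^1}\big(\eta(\gamma_\psi)+\eta(\gamma_{\varphi\psi}-\gamma_\psi)-\eta(\gamma_{\varphi\psi})\big)\,dx .
\end{align*}
Put $\beta(\varphi)=\int_{S^1}\eta(\gamma_\varphi)\,dx$. Since $\gamma_{\varphi\psi}-\gamma_\psi=(\gamma_\varphi\circ\psi)\psi'$, we have
\[
\eta(\gamma_{\varphi\psi}-\gamma_\psi)=\big(\eta(\gamma_\varphi)\circ\psi\big)\psi'+(\gamma_{\varphi\psi}-\gamma_\psi)\log\psi' .
\]
The first term integrates to $\beta(\varphi)$. The second integrates to $B(\varphi,\psi)$, because $\gamma_\psi\log\psi'$ is the derivative of the periodic function $\frac12(\log\psi')^2$. Thus
\[
m(\varphi,\psi)=\frac{t^2}\pi\big(\beta(\varphi)+\beta(\psi)-\beta(\varphi\psi)+B(\varphi,\psi)\big).
\]
By Lemma~\ref{lem:bott}, it follows that
\[
g\mapsto\exp\Big(\frac{it^2}{\pi}\big(4\pi\nu(g)-\beta(g)\big)\Big)\,u_g
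\]
is a homomorphism on $G$. It is $U$ by Lemma~\ref{lem:lift}. For $g=r_x$ we have $\gamma_g=0$, so $\beta(g)=0$ and $u_g=\Gamma(g_*)$. The phase is then $e^{2it^2x}=e^{ihx}$.
\end{proof}

\subsection{Nets with positive conformal Hamiltonian}

We start from the $\mathrm U(1)$-current net. Its Hilbert space $H$ carries unitaries $W(f)$, depending strongly continuously on $f\in C^\infty(S^1,\R)/\R$, with
\[
W(f)W(g)=\exp\Big(-\frac{i}{4\pi}\int f\,dg\Big)W(f+g).
\]
The factor $\mathbf A(I)$ is generated by the $W(f)$ with $f$ supported in $I$. This is a positive-energy net that is strongly additive \cite{BSM}, split \cite[Thm.~4.10]{BDH} and diffeomorphism covariant \cite{Seg}. By \cite[Prop.~4.9]{BDH}, $H$ therefore carries a continuous projective action $\varphi\mapsto[u_\varphi]$ of $\Diff(S^1)$, anti-unitary on orientation-reversing maps, such that:
\begin{enumerate}[(a)]
\item $u_\varphi\mathbf A(I)u_\varphi^*=\mathbf A(\varphi(I))$;
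\item $u_\varphi\in\mathbf A(I)$ when $\varphi$ is supported in $I$;
\item $u_j$ is the modular conjugation, under an isomorphism $H\cong L^2\mathbf A(I_0)$ of $\mathbf A(I_0)$-modules.
\end{enumerate}
For all $\varphi\in\Diff(S^1)$ we have $u_\varphi W(f)u_\varphi^*=W(f\circ\varphi^{-1})$. For $\varphi=j$ this is the usual formula for the modular conjugation, which sends the current at $x$ to minus the current at $-x$. On the M\"obius group we normalize $u$ to fix the vacuum vector. It is then a representation, with $u_{r_x}=e^{ixN}$ for an operator $N$ with spectrum $\{0,1,2,\dots\}$.

By \cite[Prop.~4.3]{BDH}, \emph{any} continuous projective action of this kind satisfying (a)--(c) turns the algebras $\mathbf A(I)$ into a conformal net. By the construction of that net, its vacuum sector is $H$, and diffeomorphisms are implemented by the given action.

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
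The claims about $\A_h$ are Propositions~\ref{prop:fock} and~\ref{prop:compute}. For $\mathcal B_h$, let $s=\sqrt{2h}$ and put
\[
\tilde u_\varphi=u_\varphi\,W(s\log|\varphi'|).
\]
By the chain rule this is again a continuous projective action. It satisfies (a) because Weyl operators normalize each $\mathbf A(I)$. It satisfies (b) because $\log|\varphi'|$ vanishes outside the support of $\varphi$, and (c) because $\log|j'|=0$. Let $\mathcal B_h$ be the resulting conformal net. For M\"obius transformations,
\[
\tilde u_\varphi\tilde u_\psi=u_{\varphi\psi}\,W(s\log\varphi'\circ\psi)\,W(s\log\psi')=\exp\Big(\frac{is^2}{4\pi}B(\varphi,\psi)\Big)\,\tilde u_{\varphi\psi}.
\]
Lemmas~\ref{lem:bott} and~\ref{lem:lift} give $U_g=e^{is^2\nu(g)}\tilde u_g$. Hence $U_{r_x}=e^{ix(N+h)}$, which proves both claims about $\mathcal B_h$.
\end{proof}

%=====================================================================
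\section*{Appendix}

\subsection*{(A1) Standard forms}
The left and right actions of a von Neumann algebra $M$ on $L^2M$ are each other's commutants. An isomorphism $\alpha$ induces a unitary $L^2(\alpha)$, functorially in $\alpha$. This unitary is compatible with both actions and with the modular conjugations, and it sends the vector $\sqrt\omega$ of a normal state to $\sqrt{\omega\circ\alpha^{-1}}$ \cite{Haa}. Two faithful normal representations of $M$ on separable Hilbert spaces become unitarily equivalent after tensoring with $\ell^2$ \cite[Appendix]{BDH}.

\subsection*{(A2) Diffeomorphism groups}
The group of compactly supported smooth diffeomorphisms of an open interval is perfect \cite{Thu,Eps}. Given an open cover, this group is generated by the elements supported in a member of the cover, and so is $\Diff_+(S^1)$.

\subsection*{(A3) Closed graphs}
A homomorphism between Polish groups whose graph is closed is Borel, and hence continuous \cite[Thms.~14.12 and~9.10]{Kec}. The group $\Diff_+(S^1)$ is Polish, as is the projective unitary group of a separable Hilbert space with the quotient of the strong topology.

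\subsection*{(A4) Bargmann's theorem}
A continuous projective unitary representation of a connected, simply connected, semisimple Lie group lifts to a continuous unitary representation \cite{Bar}.

\subsection*{(A5) Fock spaces}
Let $\K$ be a complex Hilbert space and $\sigma(\xi,\zeta)=\mathrm{Re}\langle i\xi,\zeta\rangle$. The symmetric Fock space of $\K$ carries unitaries $W(\xi)$, $\xi\in\K$, and each (anti-)unitary map $V$ has an (anti-)unitary second quantization $\Gamma(V)$, functorial in $V$. Both assignments are strongly continuous, and
\[
W(\xi)W(\zeta)=e^{-i\sigma(\xi,\zeta)}W(\xi+\zeta),\qquad \Gamma(V)W(\xi)\Gamma(V)^*=W(V\xi).
\]
Fock spaces, $W$ and $\Gamma$ all take orthogonal direct sums to tensor products. See \cite[\S\S19--20]{Par}.

\end{document}
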